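\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[parfill]{parskip}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem{conj}{Conjecture}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\op}[1]{\lVert#1\rVert_{\mathrm{op}}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\diag}{\mathrm{diag}}
\def\tC{\mathcal C}\def\tE{\mathcal E}\def\tH{\mathcal H}
\def\tP{\mathcal P}\def\tS{\mathcal S}\def\tT{\mathcal T}
\def\tX{\mathcal X}\def\tY{\mathcal Y}\def\tZ{\mathcal Z}
\def\E{\mathbb E}\def\D{\mathbb D}

\title{A Short Proof of Exact Clustering in\\ Degree-Corrected Tensor Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
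\maketitle

\begin{abstract}
We revisit multiway clustering under unknown degree heterogeneity. Hu and Wang located the critical signal levels of the degree-corrected tensor block model and showed that spherical clustering recovers the communities exactly in polynomial time. We give a short, self-contained proof of these results for the same estimators. The main observation is that label errors on the other modes apply one well-conditioned linear map to the nodes and centroids alike, and such a map distorts angles by at most a constant factor. The analysis of the iteration then takes one page and needs no stability assumption on the degrees. For tensors of order at least three, it also removes a logarithm from the signal condition and shows that two iterations suffice.
\end{abstract}

\section{Introduction}

Data indexed by several kinds of entities, such as genes, tissues and individuals, form a tensor, and a basic task is to group similar entities along each mode. The tensor block model \citep{WZ} takes the mean to be constant on blocks. The \emph{degree-corrected tensor block model} (dTBM) also gives each node its own positive multiplier \citep{KSX,HW}. A community then corresponds to a ray, and communities are told apart by angles.

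The main result of \citet{HW} is a phase transition for the order-$K$, dimension-$p$ dTBM. Its critical signal-to-noise ratios (SNR) are $p^{-(K-1)}$ for unrestricted estimators and $p^{-K/2}$ for polynomial-time ones. Most of the proof is spent on exact recovery, by the maximum likelihood estimator (MLE) and by a two-stage algorithm.

{\bf Our contributions.}
\begin{itemize}
\item We reprove the phase transition (Theorems 2 and 3 of Hu and Wang) and the algorithmic guarantees behind it (their Theorems 4 and 5 and Corollary 1). Only textbook inequalities are used without proof.
\item We remove their local stability assumption, and we obtain a contraction factor of order $(p^{K-1}\SNR)^{-1}$ in place of a constant.
\item We show that their computational impossibility statement, as formulated, needs no hardness conjecture, because it allows vanishing degrees. As a supplement we prove hardness with unit degrees, under a partite variant of their conjecture.
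\end{itemize}

{\bf Related work.} The model, the algorithm and the loss $L$ below are those of Hu and Wang, whose proof is the only one we know for this model. Table~\ref{tab} compares the two arguments. We draw on three other lines of work.
\begin{itemize}
\item \textit{Tensor block model.} \citet{HLWZ} treat constant degrees. The double projection and its error bound, which we reprove, are theirs. So is the comparison of noise averaged over estimated blocks with noise averaged over true blocks. \citet{ZC} allow heteroskedastic noise, again with constant degrees.
\item \textit{Lloyd-type iterations.} Han et al.\ and Hu and Wang use the error decomposition of \citet{GZ}. Our argument is closer to the deterministic analyses of \citet{KK} and \citet{AS}, in which accurate centroids force each mislabelled point to carry large noise; see also \citet{LZ}.
\item \textit{Spectral initialization.} Lemma~\ref{lem:round} is a version of the usual rounding argument \citep{LR,GMZZ}. Centering the Gram matrix of a wide noise matrix is also standard \citep{CZ}.
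\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{l|cc}
\hline
& \citet{HW} & This paper\\
\hline
Local stability of degrees & assumed & not needed\\
Denoising bound & cited & proved\\
Contraction factor & constant & $O(1/(p^{K-1}\SNR))$\\
SNR for the algorithm, $K\ge3$ & $p^{-K/2}\log p$ & $p^{-K/2}$\\
Iterations, $K\ge 3$ & $O(\log p)$ & $2$\\
\hline
\end{tabular}
\caption{Two analyses of the same algorithm.}\label{tab}
\end{table}

{\bf Notation.} We write $\nm\cdot$ for the Euclidean or Frobenius norm, $\op\cdot$ for the spectral norm, and $a^s=a/\nm a$. The mode-$k$ unfolding of $\tT$ is $T_k$, and $\tT\times\{U_k\}$ means $\tT\times_1U_1\cdots\times_KU_K$. A tensor has \emph{low rank} if its unfoldings have rank $O(1)$. Unless stated otherwise, constants may depend on $K$, $r$, the constants in \eqref{eq:P} and \eqref{eq:deg}, and the $k$-means factor $\eta$. ``With high probability'' (w.h.p.) means with probability tending to one as $p\to\infty$.

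{\bf Organization.} Section 2 recalls the model. Sections 3 and 4 state the critical values and the algorithmic guarantees. Section 5 compares the analyses, and Section 6 outlines the proofs, which are given in full in the Appendix.

\section{Model formulation}

Fix $K\ge2$ and $r\ge2$; for $r=1$ there is nothing to recover. Mode $k$ has labels $z_k\colon[p]\to[r]$, with membership matrix $M_k\in\{0,1\}^{p\times r}$, and positive degrees $\theta_k\in\mathbb R^p$, with $\Theta_k=\diag(\theta_k)$. We observe
\[
\tY=\tX+\tE,\qquad \tX=\tX(z,\tS,\theta)=\tS\times\{\Theta_kM_k\},\qquad \tS\in\mathbb R^{r\times\cdots\times r}.
\]
The entries of $\tE$ are independent, centered and sub-Gaussian with variance proxy $\sigma^2$. Symmetric means are a special case. The parameter space $\tP$ requires, for all $k$ and $a$,
\begin{equation}\label{eq:P}
\frac{c_1p}r\le|z_k^{-1}(a)|\le\frac{c_2p}r,\qquad c_3\le\nm{S_{k,a:}}\le c_4,\qquad \sum_{z_k(i)=a}\theta_k(i)=|z_k^{-1}(a)|.
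\end{equation}
When one mode $k$ is under discussion we drop its index. The rows of $X=X_k$ are
\[
x_i=\theta(i)A_{z(i)}=t_iv_{z(i)},\quad\text{where}\quad A_a=S_{a:}\Big(\bigotimes_{l\ne k}\Theta_lM_l\Big)^T,\quad v_a=A_a^s,\quad t_i=\nm{x_i}.
\]
Put $\Delta_{ab}=\nm{S_{a:}^s-S_{b:}^s}$. The angle gaps of the core and of the mean are
\[
\Delta=\min_k\min_{a\ne b}\Delta_{ab},\qquad \Delta_X=\min_k\min_{a\ne b}\nm{v_a-v_b}.
\]
We assume $\Delta>0$ throughout.

\section{Statistical-computational critical values}

\subsection{Assumptions}

Let
\[
\SNR=\Delta^2/\sigma^2,\qquad R=p^{K-1}\SNR,\qquad \tP(\gamma)=\tP\cap\{\SNR=p^\gamma\}.
\]
The error $\ell(\hat z,z)$ is the fraction of mislabelled nodes, minimized over label permutations and maximized over modes. The degrees are \emph{bounded below} and \emph{balanced} if, respectively,
\begin{equation}\label{eq:deg}
\min_{i}\theta_k(i)\ge c>0\qquad\text{and}\qquad \max_a\nm{\theta_{k,z_k^{-1}(a)}}\lesssim\min_a\nm{\theta_{k,z_k^{-1}(a)}}
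\end{equation}
for all $k$. Hu and Wang ask that the last two quantities have ratio $1+o(1)$. All the geometry we need is in the following lemma, whose first part is due to \citet{DW}.

\begin{lem}[Angles]\label{lem:angle}\leavevmode
\begin{itemize}
\item[(a)] For unit vectors $v,w$ and $s,t\ge0$, we have $\nm{sv-tw}\ge\frac{s+t}2\nm{v-w}$.
\item[(b)] An injective linear map with condition number $\kappa$, applied to $a,b\ne0$, changes $\nm{a^s-b^s}$ by a factor between $1/\kappa$ and $\kappa$.
\item[(c)] Let $v,v',w,w'$ be unit vectors with $\nm{v-v'}=d>0$ and $\nm{w-v},\nm{w'-v'}\le d/8$. If $t\geq 0$ and $y=tv+e$ satisfies $\ip{y,w'}\ge\ip{y,w}$, then $\nm e\ge td/4$.
\end{itemize}
\end{lem}

The singular values of $\Theta_lM_l$ are the norms $\nm{\theta_{l,z_l^{-1}(a)}}$, which are at least $\sqrt{c_1p/r}$ by Cauchy--Schwarz. Together with part (b), this gives
\begin{equation}\label{eq:rows}
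t_i\gtrsim\theta(i)p^{(K-1)/2},\qquad\text{and}\qquad\nm{v_a-v_b}\asymp\Delta_{ab}\ \text{ for balanced degrees.}
\end{equation}

For the rest of this section the noise is i.i.d.\ $N(0,\sigma^2)$ with $\sigma$ a fixed constant. This is the setting of Hu and Wang, whose Theorem 2 and MLE proof take $\sigma=1$.

\subsection{Statistical critical value}

The MLE minimizes $\nm{\tY-\tX(z,\tS,\theta)}$ over $\tP$. Zero degrees may be admitted in the fit, so that a minimizer exists.

\begin{thm}[Statistical critical value]\label{thm:stat}\leavevmode
\begin{itemize}
\item {\bf Impossibility.} Let $2\le r\lesssim p^{1/3}$ and $\gamma<-(K-1)$. With $\tS$ ranging over the cores in $\tP(\gamma)$,
\[
\liminf_{p\to\infty}\ \inf_{\tS}\ \inf_{\hat z}\ \sup_{(z,\theta):\,(z,\tS,\theta)\in\tP}\E[p\ell(\hat z,z)]\ge1.
\]
Also $\liminf_p\inf_{\hat z}\sup\E[p\ell(\hat z,z)]\ge1$ when the supremum is over $\tP\cap\{\Delta_X^2=p^\gamma\}$.
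\item {\bf MLE achievability.} Let $r$ be fixed and assume \eqref{eq:deg}. If $R\ge C_0\log p$ for a large constant $C_0$, in particular if $\gamma>-(K-1)$, then $\ell(\hat z_{\rm MLE},z)=0$ w.h.p.
\end{itemize}
\end{thm}

\subsection{Computational critical value}

\begin{thm}[Computational critical value]\label{thm:comp}\leavevmode
\begin{itemize}
\item {\bf Impossibility.} If $\gamma<-K/2$, every polynomial-time estimator satisfies
\[
\liminf_{p\to\infty}\sup_{\tP(\gamma)}\E[p\ell(\hat z,z)]\ge1.
\]
\item {\bf Polynomial-time achievability.} Let $r$ be fixed and assume \eqref{eq:deg}. If $\gamma>-K/2$, the algorithm of Section~\ref{sec:alg} returns $\hat z$ with $\ell(\hat z,z)=0$ w.h.p.
\end{itemize}
\end{thm}

In both theorems, $\ell=0$ implies the bound $\ell\lesssim\SNR^{-1}\exp(-p^{K-1}\SNR/r^{K-1})$ stated by Hu and Wang.

\begin{rmk}[Role of the hardness conjecture]
Hu and Wang state the impossibility in Theorem~\ref{thm:comp} under the hypergraphic planted clique (HPC) conjecture and derive it from \citet{HLWZ}. Since $\tP(\gamma)$ allows arbitrarily small degrees, it in fact holds unconditionally and for all estimators. That proves the statement, but gives no evidence of a computational barrier under \eqref{eq:deg}. Proposition~\ref{prop:hard} supplies such evidence. It is not used elsewhere. It assumes the partite form of HPC introduced by \citet{BB}, and we do not claim it under ordinary HPC.
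\end{rmk}

\begin{conj}[Partite HPC]\label{conj}
Split $N$ vertices into $\kappa\le N^{1/2-\tau}$ known parts of equal size, with $\tau>0$ fixed. Under the null, each $K$-set is a hyperedge independently with probability $1/2$. Under the alternative, a clique is added on one uniformly chosen vertex from each part. Then the two error probabilities of any randomized polynomial-time test have a sum bounded away from zero as $N\to\infty$.
\end{conj}

\begin{prop}[Hardness with unit degrees]\label{prop:hard}
Assume Conjecture~\ref{conj}, $r=2$, $c_1<1<c_2$ and $-K<\gamma<-K/2$. The impossibility in Theorem~\ref{thm:comp} persists when all degrees equal one.
\end{prop}

\section{Polynomial-time algorithm}\label{sec:alg}

We return to sub-Gaussian noise and let $\sigma$ depend on $p$. Progress is measured by the loss
\[
L(\bar z,z)=\max_k\frac1p\sum_i\theta_k(i)\Delta^2_{z_k(i)\bar z_k(i)},
\]
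evaluated after a suitable relabelling of each $\bar z_k$. For degrees bounded below, $c\Delta^2\ell\le L$. Two lemmas serve both the algorithm and the MLE.

\begin{lem}[Rounding]\label{lem:round}
Let the degrees be bounded below, and fix a mode. Let $\tilde X$ have rows $\tilde x_i=\tilde t_iw_{\tilde z(i)}$, with $\tilde t_i\ge0$ and unit vectors $w_1,\dots,w_r$. If $\nm{\tilde X-X}^2\le c_*\Delta_X^2p^K$ for a small constant $c_*$, then after relabelling
\[
\sum_it_i^2\nm{v_{z(i)}-v_{\tilde z(i)}}^2\le16\nm{\tilde X-X}^2.
\]
\end{lem}

\begin{lem}[Noise]\label{lem:noise}\leavevmode
\begin{itemize}
\item[(a)] Let $\tZ$ be $\tE$ or a fixed orthogonal projection of it, reshaped to order $q\le K$. Let $F_1,\dots,F_q$ be fixed subspaces of dimension at most $d$. With probability at least $1-e^{-x}$,
\[
|\ip{\tZ,\tT}|\lesssim\sigma\sqrt{d+x}\,\nm\tT\quad\text{for all low-rank }\tT\in F_1\otimes\cdots\otimes F_q.
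\]
\item[(b)] For i.i.d.\ noise, w.h.p.\ $\op{E_kE_k^T-\mu I}\lesssim\sigma^2p^{K/2}$, where $\mu I=\E E_kE_k^T$.
\end{itemize}
\end{lem}

In particular, w.h.p.,
\begin{equation}\label{eq:noise}
|\ip{\tE,\tT}|\lesssim\sigma\sqrt p\,\nm\tT\quad\text{for all low-rank }\tT.
\end{equation}

\subsection{Weighted higher-order initialization}

The first stage of Hu and Wang's algorithm is as follows.
\begin{enumerate}
\item Let $P_k$ project onto the top $r$ left singular vectors of $Y_k$.
\item Apply $P_l$ to $\tY$ on every mode $l\ne k$, and call the mode-$k$ unfolding $G_k$. Let $\hat P_k$ project onto the top $r$ left singular vectors of $G_k$. Put $\hat\tX=\tY\times\{\hat P_k\}$.
\item On each mode, with $\hat x_i$ the rows of $\hat X$, choose labels $z^{(0)}$ and centroids $g_a$ that minimize $\sum_i\nm{\hat x_i}^2\nm{\hat x_i^s-g_{z^{(0)}(i)}}^2$ up to a constant factor $\eta$. Zero rows get arbitrary labels.
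\end{enumerate}
For fixed $r$ this takes polynomial time, since trying all $r$-tuples of normalized rows as centroids achieves $\eta=2$.

\begin{thm}[Initialization]\label{thm:init}
For i.i.d.\ noise and degrees bounded below, w.h.p.
\[
\ell(z^{(0)},z)\lesssim\sigma^2p^{-K/2}/\Delta_X^2.
\]
For balanced degrees the right side is of order $p^{-K/2}/\SNR$. If moreover $\SNR\ge C_0p^{-K/2}$ for a large constant $C_0$, then w.h.p.\ $L(z^{(0)},z)\lesssim\sigma^2p^{-K/2}$.
\end{thm}

Hu and Wang's proof of the bound on $L$ also uses a signal condition, namely $\SNR\gtrsim p^{-K/2}\log p$.

\subsection{Angle-based iteration}

Given labels $\bar z$, let $\bar W_k$ be the $p\times r$ averaging matrix whose $a$-th column is the indicator of $\bar z_k^{-1}(a)$ divided by the size of that set. On mode $k$, put $\bar V=\bigotimes_{l\ne k}\bar W_l$, and let $y_i$ be the rows of $Y_k$. The update is
\begin{equation}\label{eq:update}
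z^+(i)\in\arg\max_a\ip{y_i\bar V,\ m_a^s},\qquad m_a=\text{the $a$-th row of }\bar W_k^TY_k\bar V.
\end{equation}
Applying it on every mode with $\bar z=z^{(t)}$ gives $z^{(t+1)}$.

\begin{thm}[Iteration]\label{thm:iter}
Let the degrees be bounded below; the noise need not be identically distributed. There are constants $\delta,C,C_0>0$ such that, if $R\ge C_0\log p$, then w.h.p.\ every start with $L(z^{(0)},z)\le\delta\Delta^2$ satisfies
\[
\ell(z^{(t)},z)\le(C/R)^t\,\ell(z^{(0)},z)\qquad\text{for all }t\ge0.
\]
\end{thm}

\begin{cor}[Exact recovery]\label{cor}
Assume i.i.d.\ noise, \eqref{eq:deg}, and $\SNR\ge C_0(p^{-K/2}+p^{-(K-1)}\log p)$ with $C_0$ large. Then w.h.p.\ the two-stage algorithm has $\ell(z^{(T)},z)=0$ for all $T\ge\log p$. It suffices that $T\ge2$ when $K=3$, and that $T\ge1$ when $K\ge4$.
\end{cor}

\section{Comparison with the original analysis}

Hu and Wang compare each estimated centroid with its oracle version, which is near the true direction $S_{a:}^s$. This requires the drift caused by errors on the other modes to be smaller than $\Delta$. They control the drift by a polar-coordinate analysis and a stability assumption.

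That assumption is restrictive. Let $\mathbf p$ and $\mathbf p_\theta$ list the sizes and total degrees of the classes of a labelling with error at most $\epsilon$. Stability asks that $\sin(\mathbf p,\mathbf p_\theta)\lesssim\epsilon\Delta$ for all small $\epsilon$. Moving a single node $i$ makes this sine at least $|\theta(i)-1|/p$. So stability forces $\theta(i)=1+O(\Delta)$ for every $i$, and the degrees must be nearly constant when the gap is small.

In our proof the drift may be much larger than $\Delta$, because the nodes drift together with their centroids. We need no oracle centroids and no expansion of the decision rule into error terms.

\section{Proof sketches}

For Theorem~\ref{thm:init}, Weyl's inequality shows that the projections lose little signal, and Lemma~\ref{lem:round} turns this into a bound on labels. For Theorem~\ref{thm:iter}, the centroids lie close to the drifted rays, so each mislabelled node carries large noise, and \eqref{eq:noise} limits how many nodes can do so. For the MLE, we apply the basic least-squares inequality against a competitor with the true labels and refitted degrees. A fit with $m\geq1$ wrong labels then costs order $mR$ and gains only $O(m\log p)$ from the noise. The impossibility statements come from exchanging two nodes.

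\appendix
\section{Proofs}

Throughout, $p$ is sufficiently large.

\subsection{Proofs of Lemmas~\ref{lem:angle}--\ref{lem:noise}}

\begin{proof}[Proof of Lemma~\ref{lem:angle}]
(a) The two terms in $sv-tw=\frac{s+t}2(v-w)+\frac{s-t}2(v+w)$ are orthogonal.

(b) Let the map $B$ have singular values in $[\lambda,\kappa\lambda]$, and rescale $a,b$ so that $\nm{Ba}=\nm{Bb}=1$. Then $\nm a,\nm b\ge1/(\kappa\lambda)$, so (a) gives $\nm{Ba-Bb}\ge\lambda\nm{a-b}\ge\nm{a^s-b^s}/\kappa$. For the upper bound, apply this to the inverse of $B$ on its range.

(c) Let $u=(w-w')^s$. Then $\ip{w,u}=\nm{w-w'}/2\ge3d/8$, so $\ip{v,u}\ge d/4$. Hence $0\ge\ip{y,u}\ge td/4-\nm e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Lemma~\ref{lem:angle}(a) gives $\sum_it_i^2\nm{v_{z(i)}-w_{\tilde z(i)}}^2\le4\nm{\tilde X-X}^2$. Each community has $\sum t_i^2\gtrsim p^K$ by \eqref{eq:rows}. So for small $c_*$, each $v_a$ is at distance less than $\Delta_X/2$ from some $w_b$. No $w_b$ can serve two values of $a$, so we may relabel to have $\nm{v_b-w_b}<\Delta_X/2$ for all $b$. Then $\nm{v_a-v_b}\le2\nm{v_a-w_b}$ for all $a,b$, and the claim follows.
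\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
These are standard net arguments \citep{TS,V}.

(a) For a fixed unit tensor $\tT$, the variable $\ip{\tZ,\tT}$ has variance proxy $\sigma^2$. Take $\frac1{2q}$-nets, of size at most $(1+4q)^d$, in the unit spheres of the $F_j$. The maximum of $|\ip{\tZ,u_1\otimes\cdots\otimes u_q}|$ over the spheres is at most twice its maximum over the nets, so a union bound settles rank one. A low-rank $\tT$ is a combination of $O(1)$ orthonormal rank-one tensors in $F_1\otimes\cdots\otimes F_q$.

(b) For a unit vector $u$, $\nm{u^TE_k}^2$ has mean $\mu$ and is a sum of $p^{K-1}$ independent squared sub-Gaussian variables. By Bernstein's inequality, it is within $O(\sigma^2(p^{K/2}+p))$ of $\mu$ with probability at least $1-2e^{-3p}$. Take a union bound over a $\frac14$-net of size $9^p$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:stat} and \ref{thm:comp} (Impossibility)}

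Take two nodes $i,j$ in different communities of one mode, and exchange their labels and degrees. This preserves membership in $\tP$ and both gaps. The new labels $z'$ have $p\ell(z,z')=2$, so $p\ell(\hat z,z)+p\ell(\hat z,z')\ge2$ for every $\hat z$. By Pinsker's inequality, the two laws of $\tY$ are within total variation distance $\nm{x_i-x_j}/\sigma$. Hence, for every estimator, one of the two parameters has
\[
\E[p\ell]\ge1-\nm{x_i-x_j}/\sigma.
\]
It remains to make $\nm{x_i-x_j}\to0$. Fix any admissible $z$. We will choose $\theta(i),\theta(j)\le1$, give one other node in each of the two communities degree $2-\theta(i)$ or $2-\theta(j)$, and set all remaining degrees to one. Then \eqref{eq:P} holds. On the chosen mode, $\nm{A_a}\lesssim p^{(K-1)/2}$ and $\nm{v_a-v_b}\asymp\Delta_{ab}$, with constants free of $r$.

For the first claim of Theorem~\ref{thm:stat}, take the mode and the pair $a,b$ that attain $\Delta$, with $\nm{A_a}\ge\nm{A_b}$. Let $z(i)=a$, $z(j)=b$, $\theta(i)=\nm{A_b}/\nm{A_a}$ and $\theta(j)=1$. Then
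\[
\nm{x_i-x_j}=\nm{A_b}\nm{v_a-v_b}\lesssim\sigma\sqrt R\to0,
\]
uniformly in $\tS$. These degrees are all of order one, so this lower bound is compatible with \eqref{eq:deg}.

For the second claim, and for Theorem~\ref{thm:comp}, take $\theta(i)=\theta(j)=p^{-K}$. Then $\nm{x_i-x_j}\to0$ for every admissible core. A core with the prescribed gap exists: interpolate from the all-ones core to the identity tensor, rescaling to slice norm $c_3$. Both $\Delta$ and $\Delta_X$ move continuously from $0$ to $\sqrt2$. \qed

\subsection{Proof of Theorem~\ref{thm:init}}

Let $Q_1,\dots,Q_K$ be orthogonal projections, at least $K-1$ of them of rank at most $r$. Then $\tT=\tE\times\{Q_k\}$ has low rank and $\nm\tT^2=\ip{\tE,\tT}$. So \eqref{eq:noise} and telescoping give
\begin{equation}\label{eq:proj}
\nm{\tY\times\{Q_k\}-\tX}\lesssim\sigma\sqrt p+\sum_k\op{(I-Q_k)X_k},
\end{equation}
where we used that $X_k$ has rank at most $r$.

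{\bf Step 1 (First projection).} Fix a mode. Let $F$ project onto the row space of $X$, and put $N=YF=X+EF$, a matrix of rank at most $r$. Lemma~\ref{lem:noise}(a) with $q=2$ gives $\op{EF}\lesssim\sigma\sqrt p$ w.h.p. With Lemma~\ref{lem:noise}(b),
\[
YY^T=NN^T+EE^T-EFE^T=NN^T+\mu I+\Gamma,\qquad\op\Gamma\lesssim\sigma^2p^{K/2}.
\]
By Weyl's inequality, the $(r+1)$-th eigenvalue of $YY^T$ is at most $\mu+\op\Gamma$. So every unit $u$ with $P_ku=0$ has $\nm{u^TN}^2\le2\op\Gamma$. Hence $\op{(I-P_k)X_k}\lesssim\sigma p^{K/4}$.

{\bf Step 2 (Second projection).} By \eqref{eq:proj}, $\nm{G_k-X_k}\lesssim\sigma p^{K/4}$. The $(r+1)$-th singular value of $G_k$ is at most $\nm{G_k-X_k}$, so $\op{(I-\hat P_k)X_k}\le2\nm{G_k-X_k}$. Using \eqref{eq:proj} again, $\nm{\hat\tX-\tX}\lesssim\sigma p^{K/4}$.

{\bf Step 3 (Rounding).} Let $\tilde X$ have rows $\nm{\hat x_i}g_{z^{(0)}(i)}$, so that the $k$-means objective equals $\nm{\tilde X-\hat X}^2$. Compare it with the true labels and directions, and use Lemma~\ref{lem:angle}(a):
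\[
\nm{\tilde X-\hat X}^2\le\eta\sum_i\nm{\hat x_i}^2\nm{\hat x_i^s-v_{z(i)}}^2\le4\eta\nm{\hat X-X}^2.
\]
Thus $\nm{\tilde X-X}^2\lesssim\sigma^2p^{K/2}$. If $\sigma^2p^{-K/2}/\Delta_X^2$ is below a small constant, Lemma~\ref{lem:round} and \eqref{eq:rows} give
\[
\frac1p\sum_i\theta(i)^2\nm{v_{z(i)}-v_{z^{(0)}(i)}}^2\lesssim\sigma^2p^{-K/2}.
\]
Since $\theta(i)\ge c$, this yields the bound on $\ell$ and, for balanced degrees, the bound on $L$. Otherwise the bound on $\ell$ follows from $\ell\le1$. \qed

\subsection{Proofs of Theorem~\ref{thm:iter}, Corollary~\ref{cor} and Theorem~\ref{thm:comp} (Achievability)}

\begin{proof}[Proof of Theorem~\ref{thm:iter}]
Let $W_k,V$ be the averaging matrices of the true labels, and let $e_i$ be the rows of $E$. Each of the $O(p)$ entries of $EV$ has variance proxy $O(\sigma^2p^{-(K-1)})=O(\Delta^2/R)$. So w.h.p., on every mode,
\begin{equation}\label{eq:oracle}
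\max_i\nm{e_iV}\lesssim\Delta\sqrt{(\log p)/R}.
\end{equation}
Given \eqref{eq:noise} and \eqref{eq:oracle}, the argument is deterministic. Let $\bar z$ be any labels with $L(\bar z,z)\le\delta\Delta^2$. On each mode the mislabelled nodes have total degree at most $\delta p$, so there are at most $\delta p/c$ of them. For small $\delta$, all classes of $\bar z$ therefore have size of order $p$, and the identity permutation attains $\bar\ell=\ell(\bar z,z)$. We claim that
\begin{equation}\label{eq:contract}
L(z^+,z)\lesssim\Delta^2\bar\ell/R.
\end{equation}
This gives $\ell(z^+,z)\le(C/R)\bar\ell$ and $L(z^+,z)\le\delta\Delta^2$, so the theorem follows by induction. It suffices to treat mode 1.

{\bf Step 1 (The rays move together).} Put $D_k=(\Theta_kM_k)^T\bar W_k$, that is,
\[
D_k(b,a)=\frac1{|\bar z_k^{-1}(a)|}\sum_{z_k(i)=b,\ \bar z_k(i)=a}\theta_k(i).
\]
By the degree normalization in \eqref{eq:P}, $D_k=I+O(\delta)$. With $u_a=S_{a:}\bigotimes_{l\ge2}D_l$, the vectors in \eqref{eq:update} are exactly
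\[
y_i\bar V=\theta(i)u_{z(i)}+e_i\bar V,\qquad m_a=\sum_bD_1(b,a)u_b+(\bar W_1^TE\bar V)_{a:}.
\]
For small $\delta$ we have $\nm{u_a}\asymp1$, and Lemma~\ref{lem:angle}(b) gives $\nm{u_a^s-u_b^s}\asymp\Delta_{ab}$.

{\bf Step 2 (Each centroid is near its ray).} The columns of $\bar W_k$ have norm $O(p^{-1/2})$. By \eqref{eq:noise}, the entries of $\bar W_1^TE\bar V$ are therefore $O(\sigma p^{-(K-1)/2})=O(\Delta/\sqrt R)$. Let $\alpha=\sum_bD_1(b,a)\nm{u_b}\gtrsim1$. Using $\Delta_{ab}\le\Delta_{ab}^2/\Delta$,
\[
\nm{m_a-\alpha u_a^s}\lesssim\sum_bD_1(b,a)\Delta_{ab}+\frac\Delta{\sqrt R}\lesssim\frac{L(\bar z,z)}\Delta+\frac\Delta{\sqrt R}\le(\delta+R^{-1/2})\Delta.
\]
For small $\delta$ this shows $m_a\ne0$ and, by Lemma~\ref{lem:angle}(a), $\nm{m_a^s-u_a^s}\le\frac18\min_{b\ne b'}\nm{u_b^s-u_{b'}^s}$.

{\bf Step 3 (Each error needs large noise).} If $z^+(i)\ne z(i)$, Lemma~\ref{lem:angle}(c) gives $\nm{e_i\bar V}\gtrsim\theta(i)\Delta_{z(i)z^+(i)}$. For large $C_0$, \eqref{eq:oracle} makes $\nm{e_iV}$ at most half of this lower bound, so $e_i(\bar V-V)$ supplies the other half. Squaring and summing over $i$,
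\begin{equation}\label{eq:sum}
\sum_i\theta(i)^2\Delta^2_{z(i)z^+(i)}\lesssim\nm{E(\bar V-V)}^2.
\end{equation}
The averaging vectors of two sets $I,J$ are at squared distance $|I\triangle J|/(|I||J|)$, so the columns of $\bar W_k-W_k$ have squared norm $O(\bar\ell/p)$. Each column $g$ of $\bar V-V$ is a difference of two rank-one tensors, and telescoping gives $\nm g^2\lesssim\bar\ell p^{-(K-1)}$. By \eqref{eq:noise},
\[
\nm{Eg}^2=\max_{\nm u=1}\ip{\tE,u\otimes g}^2\lesssim\sigma^2p\,\bar\ell\,p^{-(K-1)}=p\Delta^2\bar\ell/R.
\]
There are $r^{K-1}$ columns and $\theta(i)\ge c$, so \eqref{eq:sum} gives \eqref{eq:contract}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor} and Theorem~\ref{thm:comp} (Achievability)]
For large $C_0$, Theorem~\ref{thm:init} gives $L(z^{(0)},z)\le\delta\Delta^2$. Also $R\ge C_0\log p$ and $C/R\le\min(e^{-1},p^{1-K/2})$. Since $\ell(z^{(0)},z)<1$, Theorem~\ref{thm:iter} gives $\ell(z^{(T)},z)<1/p$ for the stated $T$, so no node is mislabelled. The signal condition holds whenever $\gamma>-K/2$.
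\end{proof}

\subsection{Proof of Theorem~\ref{thm:stat} (Achievability)}

Here constants may depend on $\sigma$, and bounds on random quantities hold w.h.p. Put $n=\prod_k\nm{\theta_k}\ge p^{K/2}$ and $\epsilon=\sqrt p/n\le p^{-1/2}$. By balance, $\nm{A_a}\asymp n/\nm{\theta_k}$ on mode $k$, and every community has $\sum t_i^2\asymp n^2$.

{\bf Step 1 (A feasible competitor).} We refit the degrees by one linear step, as in a classical one-step estimator. The derivative of $\tX$ in $\theta$ is
\[
J(d)=\sum_k\tX\times_k\diag(d_k/\theta_k),\qquad d=(d_1,\dots,d_K).
\]
Let $\D$ be its range. Let $\D_0$ be the image of those $d$ for which, on every community, $d_k$ is orthogonal to both $\mathbf 1$ and $\theta_k$. It has codimension at most $2Kr$ in $\D$. For such $d$ we have $(\diag(d_k)M_k)^T\Theta_kM_k=0$, so the $K$ summands are orthogonal and
\[
\nm{J(d)}^2\asymp n^2\sum_k\nm{d_k}^2/\nm{\theta_k}^2.
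\]
Let $\Pi$ project onto $\D_0$, and take the unique such $d$ with $J(d)=\Pi\tE$. Since $\dim\D_0\le Kp$, we have $\nm{\Pi\tE}\lesssim\sqrt p$, and so $\nm{d_k}\lesssim\epsilon\nm{\theta_k}$. Each $d_k(i)$ is a centered Gaussian with variance $O(\nm{\theta_k}^2/n^2)=O(1/p)$, so $\max_{k,i}|d_k(i)|=o(1)$.

Hence $(z,\tS,\theta+d)$ lies in $\tP$ and satisfies \eqref{eq:deg} with slightly changed constants. Its mean $\tX'$ differs from $\tX+\Pi\tE$ by terms at least quadratic in $d$, of norm $O(n\epsilon^2)=O(1)$. In particular, $\nm{\tX'-\tX}\lesssim\sqrt p$.

{\bf Step 2 (The basic inequality).} Let $\hat\tX$ now denote the MLE fit. Put $\tH=\hat\tX-\tX'$, $h=\nm\tH$ and $\tZ=\tE-\Pi\tE$. From $\nm{\tY-\hat\tX}\le\nm{\tY-\tX'}$ we get
\begin{equation}\label{eq:basic}
h^2\le2\ip{\tY-\tX',\tH}\le2\ip{\tZ,\tH}+O(h).
\end{equation}
As $\tH$ has low rank, Lemma~\ref{lem:noise}(a) gives $h^2\lesssim p=o(\Delta^2p^K)$. So Lemma~\ref{lem:round} applies with $\tX'$ as the truth. After relabelling, let $I_k$ be the set of mislabelled nodes on mode $k$, and let $m=\sum_k|I_k|$. Writing $t_i'$ for the row norms of $X_k'$, we obtain
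\begin{equation}\label{eq:cost}
mR\lesssim h^2,\qquad\sum_{i\in I_k}t_i'^2\lesssim h^2/\Delta^2=o(n^2).
\end{equation}

{\bf Step 3 (Linearization).} We treat each mislabelled node as a community of its own. Let $U_k$ have as orthonormal columns the normalized restrictions of $(t_i)_{i\in[p]}$ to the sets $z_k^{-1}(a)\setminus I_k$, together with the coordinate vectors indexed by $I_k$. Define $U_k'$ and $\hat U_k$ in the same way from the row norms of $X_k'$ and $\hat X_k$. In each of the three tensors, the rows indexed by $z_k^{-1}(a)\setminus I_k$ lie on one ray. Therefore
\[
\tX=\tC\times\{U_k\},\qquad\tX'=\tC'\times\{U_k'\},\qquad\hat\tX=\hat\tC\times\{\hat U_k\},
\]
where $\tC=\tX\times\{U_k^T\}$, and likewise for $\tC'$ and $\hat\tC$. These cores have low rank and norm $O(n)$. By \eqref{eq:cost}, the restrictions of $(t_i')$ have norm of order $n$. Lemma~\ref{lem:angle}(a) and the formulas for the cores then give
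\[
\nm{\hat U_k-U_k'}\lesssim h/n\lesssim\epsilon,\qquad\nm{\hat\tC-\tC'}\lesssim h,\qquad\nm{U_k'-U_k}\lesssim\epsilon,\qquad\nm{\tC'-\tC}\lesssim\epsilon n.
\]
Telescope $\hat\tX-\tX'$ into $K+1$ terms, each containing one difference. In each term, replace the other factors by $\tC$ and $U_l$, at a cost of $O(\epsilon h)$. This gives $\tH=\tH_0+\tH_1+\tH_2$, where
\[
\tH_0=(\hat\tC-\tC')\times\{U_k\},\qquad\tH_1=\sum_k\tC\times_k(\hat U_k-U_k')\times_{l\ne k}U_l,\qquad\nm{\tH_2}\lesssim\epsilon h.
\]
All three tensors have low rank, and $\nm{\tH_0},\nm{\tH_1}\lesssim h$.

{\bf Step 4 (Noise).} We apply Lemma~\ref{lem:noise}(a) to each piece.
\begin{itemize}
\item The range of $U_k$ has dimension at most $r+m$ and depends on the data only through $I_k$. For each $m$ there are at most $(Kp)^m$ choices of $(I_k)$. A union bound over all choices, with $x=2(m+1)\log(Kp)$, gives $\ip{\tZ,\tH_0}\lesssim h\sqrt{(m+1)\log p}$.
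\item Each row of $U_k$ has exactly one nonzero entry, and $\hat U_k-U_k'$ is supported on those positions. So $\hat U_k-U_k'$ is a diagonal matrix times $U_k$, and $\tH_1\in\D$. The projection of $\tZ$ onto $\D$ lies in the fixed space $\D\cap\D_0^\perp$, of dimension at most $2Kr$. The case $q=1$ gives $\ip{\tZ,\tH_1}\lesssim h\sqrt{\log p}$.
\item Finally, $\ip{\tZ,\tH_2}\lesssim\sqrt p\,\epsilon h\le h$.
\end{itemize}
By \eqref{eq:basic} and \eqref{eq:cost}, $mR\lesssim h^2\lesssim(m+1)\log p$. For large $C_0$ this forces $m=0$. \qed

\subsection{Proof of Proposition~\ref{prop:hard}}

The reduction combines known devices: Gaussianization \citep{MW}, Gaussian cloning \citep{BBH}, blockwise rotations \citep{BB}, and the constant shift of \citet{HW}. As is customary, real arithmetic and Gaussian sampling are taken to be exact.

Suppose a polynomial-time estimator has $\E[p\ell]\le1$ for all unit-degree parameters in $\tP(\gamma)$, along a subsequence of $p$. Fix $\beta\in(1/2,-\gamma/K)$ and a power of two $b\asymp p^\beta$. Take the problem in Conjecture~\ref{conj} with $K\lceil p/b\rceil$ parts of size $b$. Assign $\lceil p/b\rceil$ parts to each mode, and form the adjacency tensor of the $K$-sets with one vertex in each mode.

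Let $\phi$ be the standard normal density, $\nu=1/\log p$, and $f$ the density of $N(\nu,1)$ conditioned to lie below $\frac12\log p$. Then $f\le2\phi$. Replace each one by a draw from $f$ and each zero by a draw from $2\phi-f$. Under the null, the result is standard Gaussian noise. Under the alternative, up to $o(1)$ in total variation, $\nu$ is added on the clique entries.

On each mode, apply a normalized Hadamard matrix to every part, multiply the slices by independent random signs, and keep $p$ indices. The noise law is unchanged. The signal becomes $\nu b^{-K/2}\bigotimes_ks_k$ with independent uniform sign vectors $s_k$.

Define $\lambda>0$ by $2^{K+1}\lambda^2=c_3^2\sigma^2p^\gamma$, so that $\lambda=o(\nu b^{-K/2})$. Rotate the pair formed by our tensor and a fresh standard Gaussian tensor, and multiply by $\sigma$. For a suitable angle, this yields $\tZ_1,\tZ_2$ with independent $N(0,\sigma^2)$ noise and signal amplitudes $\lambda$ and $\lambda'\ge\lambda$. Add to $\tZ_1$ the constant $\alpha$ with $2^{K-1}(\alpha^2+\lambda^2)=c_3^2$. Under the alternative this is a unit-degree dTBM with core $\alpha+\lambda(1,-1)^{\otimes K}$, and w.h.p.\ its parameter lies in $\tP(\gamma)$.

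By Markov's inequality, the estimator then returns sign vectors with $|\ip{\hat s_k,s_k}|\ge p/2$ w.h.p. The statistic $p^{-K/2}\ip{\tZ_2,\bigotimes_k\hat s_k}$ is $N(0,\sigma^2)$ under the null. Under the alternative it is shifted by at least $2^{-K}\lambda p^{K/2}\to\infty$ in absolute value. Thresholding at half this level gives a test with vanishing errors, contrary to Conjecture~\ref{conj}. \qed

\end{document}
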